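\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm:main}{Theorem \ref{T:main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}

\title[Square-zero variables and order-preserving automorphisms]{Square-zero variables and order-preserving automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06F15, 20F60, 20F36}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the criterion of Cai, Clay and Rolfsen for an automorphism of a free group to preserve a bi-ordering. The group is placed in a ring with square-zero variables, and two elements are compared using one coefficient of their difference. The same construction extends a recent theorem of Johnson, Scherich and Turner.
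\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a theorem of Cai, Clay and Rolfsen \cite{CCR}, which grew out of Kin and Rolfsen's study of braids acting on orderings of free groups \cite{KR18}. Our aim is to prove it directly, using nothing about free groups beyond the existence of reduced words. We first fix terminology.

A \textbf{bi-ordering} of a group $G$ is a strict total ordering which is unchanged by multiplication on either side. A map $f$ from a totally ordered set to itself \textbf{preserves} the ordering if $a<b$ implies $f(a)<f(b)$; the reverse implication is then automatic. An automorphism of $G$ is \textbf{order-preserving} if it preserves some bi-ordering. The \textbf{orbits} of a bijection are those of the cyclic group it generates.

The result we reprove is \cite[Theorem 3.6]{CCR}.

\begin{thm:main}
Let $F$ be a free group with basis $\{x_i \mid i\in I\}$, of any cardinality, and let $\sigma$ be a bijection of $I$ with a fixed point $i_0$. Write $h(g)$ for the exponent sum of $x_{i_0}$ in $g\in F$. Let $\varphi$ be an automorphism of $F$ of the form
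\[
\varphi(x_i)=w_ix_{\sigma(i)}w_i^{-1}\qquad (i\in I,\ w_i\in F).
\]
If $|\cO|$ and $\sum_{i\in\cO}h(w_i)$ are coprime for every finite orbit $\cO$ of $\sigma$, then $\varphi$ is order-preserving.
\end{thm:main}

Braids act on free groups by automorphisms of this form, and the theorem was used in \cite{CCR} to show that the magic manifold has bi-orderable fundamental group.

The original proof develops the method of Perron and Rolfsen \cite{PR03}. It finds a free basis of $K=\ker h$, orders the abelianisation of $K$, and carries this ordering to all tensor powers. Fox's calculus and his description of the lower central series \cite{Fox53} then transfer the orderings equivariantly to the lower central quotients of $K$. Residual nilpotence assembles these into an ordering of $K$, which is finally extended to $F$. The recent generalisation by Johnson, Scherich and Turner \cite{JST} follows the same route. A different sufficient condition for braids, based on the Burau representation, is due to Johnson and Le \cite{JL}.

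Our proof orders $F$ in one step, with no passage to a subgroup, no central series and no power series. We keep $t=x_{i_0}$ as an invertible variable of degree zero, and write every other generator as
\[
x_i=1+X_i,\qquad X_i^2=0.
\]
Each element of $F$ becomes a polynomial, whose term of highest degree shows that the substitution is injective. Since a conjugate of a square-zero element has square zero, $\varphi$ extends to the ring. Left multiplications, right multiplications and $\varphi$ then all permute the monomials, up to terms of higher degree. It only remains to order the monomials compatibly with these permutations, and this is what coprimality allows.

Several of the ideas have earlier sources. The substitution is a variant of the Magnus expansion \cite{Magnus35}, and Magnus orderings invariant under shifts of the variables were used in \cite{RW01, BRW05}. Vinogradov \cite{Vinogradov49} and Bergman \cite{Bergman90} ordered free products by embedding them in rings. Units $1+X$ with $X^2=0$ are a familiar source of free groups; see, for instance, \cite{Salwa99}. From \cite{CCR} we retain the two permutations in Lemma \ref{L:index}, for which an invariant ordering is found there by an explicit re-indexing, and the observation in Lemma \ref{L:leading}, a special case of \cite[Lemma 2.4]{CCR}. Both lemmas are proved below, and the proof of Theorem \ref{T:main} relies on no cited result.

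\subsection{Organisation of the paper}
Section \ref{S:sets} contains two elementary lemmas on orderings. In Section \ref{S:free} we introduce the ring and prove the theorem. Section \ref{S:applications}, which is not needed for the proof, illustrates it with the magic manifold and extends it to free products.

\section{Ordered sets and ordered bases}
\label{S:sets}

The coprimality hypothesis is used only in our first lemma.

\begin{lemma}\label{L:index}
Let $\sigma$ be a bijection of a set $J$, and let $h_i$ $(i\in J)$ be integers. Suppose that $|\cO|$ and $h_\cO=\sum_{i\in\cO}h_i$ are coprime for every finite orbit $\cO$. Then $J\times\Z$ has a total ordering preserved by both of the permutations
\[
\tau(i,j)=(i,j+1),\qquad s(i,j)=(\sigma(i),j+h_i).
\]
\end{lemma}

\begin{proof}
The sets $\cO\times\Z$ are invariant under $s$ and $\tau$. It is enough to order each of them, since they can then be placed one after another according to any total ordering of the set of orbits.

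As $s$ and $\tau$ commute, $(a,b)\mapsto s^a\tau^b$ is an action of $\Z^2$ on $\cO\times\Z$, and it is transitive. We may therefore identify $\cO\times\Z$ with $\Z^2/L$, where $L$ is the stabiliser of a point, so that $s$ and $\tau$ become translations. If $\cO$ is infinite then $L=0$, and we put $\rho=\sqrt2$. If $\cO$ is finite then $L$ is generated by $(|\cO|,-h_\cO)$, and we put $\rho=h_\cO/|\cO|$, a fraction in lowest terms. In both cases $L$ is exactly the kernel of $(a,b)\mapsto a\rho+b$. Thus $\Z^2/L$ embeds in $(\R,+)$, whose ordering is preserved by translations.
\end{proof}

Let $M$ be a free abelian group with a totally ordered basis $(B,\prec)$. The \textbf{lexicographic ordering} of $M$ is the total ordering in which $u<v$ when the least basis element occurring in $v-u$ has a positive coefficient.

\begin{lemma}\label{L:leading}
Let $f:M\to M$ be additive, and let $\eta:B\to B$ preserve $\prec$. Suppose that, for each $b\in B$, the difference $f(b)-\eta(b)$ involves only basis elements greater than $\eta(b)$. Then $f$ preserves the lexicographic ordering.
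\end{lemma}

\begin{proof}
If $b$ is the least basis element occurring in $v-u$, then $\eta(b)$ is the least one occurring in $f(v)-f(u)$, and it has the same coefficient.
\end{proof}

\section{Square-zero variables and automorphisms of free groups}
\label{S:free}

Let $F$, $i_0$ and $h$ be as in the introduction, and put $t=x_{i_0}$ and $J=I\setminus\{i_0\}$. Consider the noncommutative ring
\[
R=\Z\langle t^{\pm1},\,X_i\ (i\in J)\rangle\big/\big(X_i^2\ (i\in J)\big),
\]
in which $t$ is not assumed to commute with the $X_i$. Before taking the quotient, the words
\begin{equation}\label{E:word}
t^{a_0}X_{i_1}t^{a_1}\cdots X_{i_k}t^{a_k}\qquad(k\geq0,\ a_l\in\Z)
\end{equation}
form a $\Z$-basis, and the ideal is spanned by those which contain some $X_iX_i$. The remaining words therefore form a basis of $R$. We call them \textbf{monomials}, and grade $R$ by their \textbf{degree} $k$.

\begin{lemma}\label{L:embedding}
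The assignments $t\mapsto t$ and $x_i\mapsto 1+X_i$ $(i\in J)$ embed $F$ in the group of units of $R$.
\end{lemma}

\begin{proof}
The element $1+X_i$ is a unit, with $(1+X_i)^e=1+eX_i$ for all $e\in\Z$. Write $g\neq1$ in reduced form as
\[
g=t^{a_0}x_{i_1}^{e_1}t^{a_1}\cdots x_{i_k}^{e_k}t^{a_k},
\]
where $i_l\in J$, $e_l\neq0$, and $a_l\neq 0$ whenever $i_l=i_{l+1}$. The degree $k$ part of its image is $e_1\cdots e_k$ times the word \eqref{E:word}, which is a monomial other than $1$. So the image is not $1$.
\end{proof}

From now on we regard $F$ as a subset of $R$.

\begin{theorem}\label{T:main}
Let $F$ be a free group with basis $\{x_i \mid i\in I\}$, of any cardinality, and let $\sigma$ be a bijection of $I$ with a fixed point $i_0$. Write $h(g)$ for the exponent sum of $x_{i_0}$ in $g\in F$. Let $\varphi$ be an automorphism of $F$ of the form
\[
\varphi(x_i)=w_ix_{\sigma(i)}w_i^{-1}\qquad (i\in I,\ w_i\in F).
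\]
If $|\cO|$ and $\sum_{i\in\cO}h(w_i)$ are coprime for every finite orbit $\cO$ of $\sigma$, then $\varphi$ is order-preserving.
\end{theorem}

\begin{proof}
We first define the ordering. Order $J\times\Z$ by Lemma \ref{L:index}, applied to $\sigma|_J$ and $h_i=h(w_i)$. For $p=(i,j)\in J\times\Z$ put $X_p=t^jX_it^{-j}$. Taking partial sums of the exponents in \eqref{E:word} shows that the monomials are precisely the products
\[
m=X_{p_1}\cdots X_{p_k}t^n\qquad(p_l\neq p_{l+1},\ n\in\Z),
\]
and that each has just one such expression. Order them first by degree, and then lexicographically by $(p_1,\dots,p_k,n)$. Let $<$ be the resulting lexicographic ordering of $R$.

Next we extend $\varphi$. Since $\varphi(t)$ is a unit and $w_iX_{\sigma(i)}w_i^{-1}$ has square zero, there is a ring homomorphism $\Phi:R\to R$ with
\[
\Phi(t)=\varphi(t),\qquad \Phi(X_i)=w_iX_{\sigma(i)}w_i^{-1}.
\]
It agrees with $\varphi$ on the generators of $F$, and hence on $F$.

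Finally we check invariance, writing ``$+\cdots$'' for terms of higher degree. Every $g\in F$ satisfies $g=t^{h(g)}+\cdots$, because the generators and their inverses do. For $p=(i,j)$, the element $v=\varphi(t)^jw_i$ has $h(v)=j+h_i$, and so
\[
\Phi(X_p)=vX_{\sigma(i)}v^{-1}=X_{s(p)}+\cdots.
\]
Also $tX_p=X_{\tau(p)}t$. Hence, for $m$ as above and $g\in F$ with $h(g)=c$,
\begin{equation}\label{E:three}
\begin{aligned}
mg&=X_{p_1}\cdots X_{p_k}\,t^{n+c}+\cdots,\\
gm&=X_{\tau^c(p_1)}\cdots X_{\tau^c(p_k)}\,t^{n+c}+\cdots,\\
\Phi(m)&=X_{s(p_1)}\cdots X_{s(p_k)}\,t^{n}+\cdots.
\end{aligned}
\end{equation}
Both $\tau^c$ and $s$ preserve the ordering of $J\times\Z$. So in each line the displayed term is a monomial, and it is a strictly increasing function of $m$. The omitted monomials are greater, as they have higher degree. By Lemma \ref{L:leading}, the ordering $<$ is preserved by right and left multiplication by $g$, and by $\Phi$. Its restriction to $F$ is thus a bi-ordering preserved by $\varphi$.
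\end{proof}

\begin{remark}
The ring $R$ is not an ordered ring when $J\neq\emptyset$, since it has nonzero nilpotent elements. The proof only requires that multiplication by elements of $F$ preserve $<$.
\end{remark}

\section{Order-preserving braids and free products}
\label{S:applications}

\subsection{The magic manifold}
The ordering just constructed can be computed by hand. We illustrate this with the application in \cite[Proposition 4.1]{CCR}.

\begin{example}
By \cite[Section 5.5]{KR18}, bi-orderability of the group of the magic manifold amounts to the braid $\sigma_1^2\sigma_2^{-1}$ being order-preserving. This braid acts on the free group of rank three by
\[
\varphi(x_1)=(x_1x_3)x_1(x_1x_3)^{-1},\qquad \varphi(x_2)=x_1x_3x_1^{-1},\qquad \varphi(x_3)=x_3^{-1}x_2x_3 .
\]
Take $t=x_1$. The orbit $\cO=\{2,3\}$ has $h_\cO=1$, so Theorem \ref{T:main} applies. Here $\rho=1/2$, and Lemma \ref{L:index} gives the ordering
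\[
\cdots\prec(3,0)\prec(2,0)\prec(3,1)\prec(2,1)\prec\cdots,
\]
along which $s$ moves one step and $\tau$ moves two. For instance, $x_2<x_3$ because $x_3-x_2=X_{(3,0)}-X_{(2,0)}$. Correspondingly $\varphi(x_2)<\varphi(x_3)$, because $\varphi(x_3)-\varphi(x_2)=X_{(2,0)}-X_{(3,1)}+\cdots$.
\end{example}

\subsection{Replacing the distinguished generator by a group}
Let $A$ be a group, and let $G$ be the free product of $A$ and the free group on $\{x_i\mid i\in J\}$. Let $\pi:G\to A$ be the retraction killing every $x_i$. Suppose that an automorphism $\varphi$ of $G$ satisfies $\varphi(x_i)=w_ix_{\sigma(i)}w_i^{-1}$ for all $i\in J$, where $w_i\in G$ and $\sigma$ is a bijection of $J$. Then $\varphi(\ker\pi)=\ker\pi$, so $\pi\varphi=\alpha\pi$ for an automorphism $\alpha$ of $A$.

Form $\Gamma=A\rtimes\langle s\rangle$, where $s$ has infinite order and $sas^{-1}=\alpha(a)$. Put $g_i=\pi(w_i)^{-1}s$. For a finite orbit $\cO$ of size $r$, choose $i\in\cO$ and set
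\[
\gamma_\cO=g_{\sigma^{r-1}(i)}\cdots g_{\sigma(i)}\,g_i\in\Gamma .
\]
Another choice of $i$ gives a conjugate element. In the setting of Theorem \ref{T:main} we have $A=\langle t\rangle$, $\Gamma=\Z^2$ and $\gamma_\cO=t^{-h_\cO}s^{|\cO|}$, so coprimality says exactly that $\gamma_\cO$ is not a proper power. In this form the theorem holds for any $A$.

\begin{theorem}\label{T:general}
If $\alpha$ is order-preserving and no $\gamma_\cO$ is a proper power in $\Gamma$, then $\varphi$ is order-preserving.
\end{theorem}

\begin{proof}
Fix a bi-ordering of $A$ preserved by $\alpha$. Extend it to a bi-ordering of $\Gamma$ by making $as^n$ positive whenever $n>0$. The group $\Gamma$ acts on $J\times A$ by
\[
a(i,b)=(i,ab),\qquad s(i,b)=(\sigma(i),\alpha(b)\pi(w_i)).
\]
We first find an invariant total ordering of each orbit $\cO\times A$, and hence of $J\times A$.

An element $as^n$ can fix $(i,1)$ only if $\sigma^n(i)=i$, and then $a$ is determined by $n$. Since $g_i(i,1)=(\sigma(i),1)$, the $\Gamma$-set $\cO\times A$ is isomorphic to $\Gamma$ if $\cO$ is infinite, and to $\Gamma/\langle\gamma\rangle$ with $\gamma=\gamma_\cO$ if $\cO$ is finite. The former is already ordered. That the latter can be ordered is known (see \cite[Section 2]{CZ}, and compare \cite{ADS}); we recall the argument.

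Let $C$ be the centraliser of $\gamma$ in $\Gamma$, and let $Z$ be the centre of $C$. If $z\in Z$ has finite order modulo $\langle\gamma\rangle$, then $\langle z,\gamma\rangle$ is a finitely generated torsion-free abelian group of rank one. It is therefore cyclic, and it equals $\langle\gamma\rangle$ because $\gamma$ is not a proper power. So $Z/\langle\gamma\rangle$ is torsion-free abelian, and we may bi-order it. Choose also a well-ordering of the set $C$. Declare $u\langle\gamma\rangle\prec v\langle\gamma\rangle$ if $ucu^{-1}<vcv^{-1}$ for the first $c\in C$ at which these conjugates differ. If there is no such $c$, then $u^{-1}v\in Z$, and we declare $u\langle\gamma\rangle\prec v\langle\gamma\rangle$ if $u^{-1}v$ is positive in $Z/\langle\gamma\rangle$. Both rules are independent of the coset representatives and invariant under left multiplication, so they give the required ordering.

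Now let $R$ be obtained from the group ring $\Z A$ by freely adjoining variables $X_i$ with $X_i^2=0$. It has as a basis the monomials
\[
m=X_{p_1}\cdots X_{p_k}a\qquad(p_l\in J\times A,\ p_l\neq p_{l+1},\ a\in A),
\]
where $X_{(i,b)}=bX_ib^{-1}$. Order these by degree, and then lexicographically by $(p_1,\dots,p_k,a)$. The proof of Lemma \ref{L:embedding}, with elements of $A$ in place of powers of $t$, embeds $G$ in $R$, and $g=\pi(g)+\cdots$ for $g\in G$. Extend $\varphi$ to $R$ by $\Phi(a)=\varphi(a)$ and $\Phi(X_i)=w_iX_{\sigma(i)}w_i^{-1}$. As in \eqref{E:three}, the lowest-degree terms of $mg$, $gm$ and $\Phi(m)$ are the monomials indexed by
\begin{gather*}
(p_1,\dots,p_k,\,a\pi(g)),\qquad (\pi(g)p_1,\dots,\pi(g)p_k,\,\pi(g)a),\\
(sp_1,\dots,sp_k,\,\alpha(a))
\end{gather*}
respectively. Each is a strictly increasing function of $m$, and Lemma \ref{L:leading} finishes the proof.
\end{proof}

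Theorem \ref{T:general} contains \cite[Theorem 1.10]{JST}. There $G$ is free of finite rank, $\varphi$ permutes all of its generators up to conjugacy, $A$ is generated by $d$ of the orbits of generators, and $\alpha$ is assumed to be order-preserving. The total exponent sums over these $d$ orbits, together with the exponent of $s$, define a homomorphism $\Gamma\to\Z^{d+1}$. The remaining hypothesis of \cite{JST} is that the coordinates of the image of each $\gamma_\cO$ have greatest common divisor $1$, which prevents $\gamma_\cO$ from being a proper power. Our last example shows that this hypothesis is strictly stronger than ours.

\begin{example}
Let $A$ be free on $a,b$, and let $J=\{1,2\}$. Let $\varphi$ fix $a$ and $b$, with
\[
\varphi(x_1)=[a,b]\,x_2\,[a,b]^{-1},\qquad \varphi(x_2)=x_1 .
\]
Then $\Gamma=A\times\langle s\rangle$, and $\gamma_\cO=[a,b]^{-1}s^2$ has image $(0,0,2)$ in $\Z^3$. Nevertheless $\gamma_\cO$ is not a proper power, because $[a,b]$ is not a proper power in $A$. Hence $\varphi$ is order-preserving.
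\end{example}

\end{document}
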